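\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\dx}{\,dV_{\mathbb{B}^N}}
\newcommand{\ps}{p^{\star}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The $L^p$ Poincar\'e--Sobolev equation]{Uniqueness and non-uniqueness for the $L^p$ Poincar\'e--Sobolev equation on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive solutions of the quasilinear equation
\[
\Delta_p u+\la u^{p-1}+u^{q-1}=0,\qquad u\in W^{1,p}(\bn),
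\]
on the hyperbolic space. For $p=2$ and $N\ge3$ they are unique up to isometries, by a theorem of Mancini and Sandeep. We show that this theorem does not extend to the $p$-Laplacian. For $N\geq4$, $p$ slightly larger than $2$ and suitable $\la$, the critical equation has at least two solutions, and infinitely many if $N\geq7$. Even the extremals of the subcritical Poincar\'e--Sobolev inequality can fail to be unique. In the opposite direction, we prove uniqueness for all admissible $q$ and $\la$ when $N=2$ or $p\geq (N+1)/2$. For every $p\geq2$ we prove it below an explicit value of $\la$, which becomes optimal as $p\downarrow2$ when $N\ge4$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article is concerned with the classification of positive solutions of the Euler--Lagrange equation of the $L^p$ Poincar\'e--Sobolev inequality on the hyperbolic space. These solutions are known to be radial, so the remaining question is whether the radial profile is unique. Both the semilinear theory and the Euclidean theory suggest that it is. We find that the answer depends on the dimension and on the exponents.

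The equation is
\begin{equation}\label{PS}
\Delta_p u+\la u^{p-1}+u^{q-1}=0,\qquad u\in W^{1,p}(\bn),\quad u>0\ \text{in }\bn,
\end{equation}
and our standing assumptions are
\begin{equation}\label{par}
N\ge2,\qquad 1<p<N,\qquad p<q\le \ps:=\frac{Np}{N-p},\qquad 0\le\la<\la_1 .
\end{equation}
Here $\bn$ is the hyperbolic $N$-space, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ is its $p$-Laplacian, and
\[
\la_1:=\inf_{u\ne0}\frac{\|\nabla u\|_p^p}{\|u\|_p^p}=\Big(\frac{N-1}{p}\Big)^p .
\]
The corresponding inequality, with best constant $S_{\la,q}>0$, is
\begin{equation}\label{ineq}
S_{\la,q}\|u\|_q^p\le\|\nabla u\|_p^p-\la\|u\|_p^p,\qquad u\in W^{1,p}(\bn).
\end{equation}

\begin{Def}
A solution of \eqref{PS} is a positive function in $W^{1,p}(\bn)$ which satisfies the equation in the sense of distributions. When counting solutions, we identify two of them if they differ by an isometry of $\bn$.
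\end{Def}

We prove two theorems.

\begin{Th}\label{main1}
Assume \eqref{par} and one of the following conditions:
\begin{itemize}
\item[(a)] $N=2$;
\item[(b)] $p\ge\frac{N+1}{2}$;
\item[(c)] $p\ge2$ and
\[
\la\le\la_\flat:=\frac{N(N-p)(N-1)^{p-2}}{p^p\,\big(1+(N-2)(p-2)\big)};
\]
\item[(d)] $\la\le\frac{2(p-1)}{N-1}\big(1-\frac Np+\frac Nq\big)^{1/2}\la_1$.
\end{itemize}
Then \eqref{PS} has at most one solution. If $q<\ps$, it has exactly one solution $u$, and the extremals of \eqref{ineq} are the functions $c\,u\circ\tau$, where $c\neq0$ and $\tau$ is an isometry.
\end{Th}

\begin{Th}\label{main2}
Let $N\ge4$ and $\frac{N(N-2)}4<\bar\la<\frac{(N-1)^2}4$. There is $p_0>2$ such that, for every $p\in(2,p_0)$, we have $\bar\la<\la_1$ and the following hold.
\begin{itemize}
\item[(a)] For $\la=\bar\la$, problem \eqref{PS} has at least two solutions if $q=\ps$, and at least three if $q<\ps$ is close to $\ps$.
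\item[(b)] For $\la=\bar\la$ and $N\ge7$, it has infinitely many solutions if $q=\ps$, and the number of solutions tends to infinity as $q\uparrow\ps$.
\item[(c)] For every $q<\ps$ close to $\ps$ there is $\la\in(0,\bar\la)$ for which \eqref{ineq} has two extremals that do not differ by an isometry and a constant factor.
\end{itemize}
\end{Th}

Since $\la_\flat\to N(N-2)/4$ as $p\downarrow2$, Theorem \ref{main1}(c) shows that the lower bound on $\bar\la$ in Theorem \ref{main2} is optimal. The restriction $N\ge4$ is optimal too, because Theorem \ref{main1}(b) covers all $p\geq2$ when $N=3$. We do not determine the exact set of parameters for which uniqueness holds. In particular, the case $N\ge3$, $p<2$ is left open when $\la$ exceeds the bound in (d).

\medskip

Let us place these results in the literature, beginning with the Euclidean space. Ground states of $\Delta u-u+u^{q-1}=0$ are unique by the work of Kwong \cite{Kw}, and Serrin and Tang \cite{ST} treated the $p$-Laplacian. For the Br\'ezis--Nirenberg problem \cite{BN} in a ball, uniqueness of positive radial solutions was proved in \cite{KL}, and for the $p$-Laplacian in \cite{AY}. The positive finite energy solutions of the critical $p$-Laplace equation in $\rn$ are the Aubin--Talenti functions \cite{Sc,Ve}. In each of these problems uniqueness survives the passage from $p=2$ to general $p$. Multiplicity is known to arise from competing terms. D\'avila, del Pino and Guerra \cite{DPG} found three ground states for a nearly critical equation with two superlinear powers, and Chen and Lin \cite{CL} found towers of bubbles for the prescribed scalar curvature equation. The solutions in Theorem \ref{main2} are of a similar nature, but \eqref{PS} has a single superlinear power and is invariant under all isometries.

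On the hyperbolic space, Mancini and Sandeep \cite{MS} proved uniqueness for $p=2$, for all admissible $q$ and $\la$ if $N\ge3$, and under a restriction on $\la$ if $N=2$; see also \cite{SW2}. For general $p$, Nguyen \cite{Ng} showed that the critical inequality holds with the Euclidean constant when $N\ge4$ and $p\ge2N/(N-1)$. Dutta and Sandeep \cite{DS} proved radial symmetry and sharp decay for the solutions of \eqref{PS}, which left uniqueness as the missing part of the classification. The only uniqueness theorem for \eqref{PS} with $p\ne2$ that we know of is the recent one of Mederski \cite{Me}, for an equation with $N=2$, $p=3/2$ and $\la=0$. When $\la=0$ the radial equation is a weighted Emden--Fowler equation, for which there is a general theory \cite{KYY}. The difficulty lies in the term $\la u^{p-1}$, which for $p\neq2$ cannot be removed by a ground state substitution.

\medskip

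One step of our argument parallels an idea of Ghosh, Joseph and Karmakar \cite{GJK}, who studied a logarithmic perturbation of the case $p=2$. They regard the nonlinear term as a potential, and compare the solution with a radial barrier by means of Picone's inequality. The result is a lower bound at the borderline rate of decay, which is incompatible with finite energy. They use it to prove non-existence. We use a similar bound in the radial $L^p$ setting, Lemma \ref{tri}, to recognise the initial values which give infinite energy, and we find solutions of \eqref{PS} on the boundary of that set. Our barrier is the Green function of $-\Delta_p-\la$, and we compare not only the two functions but also their Pohozaev functions. When $p>2$, this shows that a bubble of width $\ep$ loses an amount of order $\ep^2$ to the curvature, while the term $\la u^{p-1}$ contributes only $\ep^p$. The slowly varying factor $\ep^{p-2}$ plays the part of the logarithm in \cite{GJK}.

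Section \ref{prelim} sets up the radial problem, and Section \ref{poho} contains the estimates for the Pohozaev function. Theorem \ref{main1} is proved in Section \ref{uniq} and Theorem \ref{main2} in Section \ref{nonuniq}. Three computations are postponed to the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
The symbols $\lesssim$, $\gtrsim$ and $\approx$ denote inequalities up to positive constants, and a subscript indicates a further dependence of the constant. We put $p'=p/(p-1)$ and
\begin{gather*}
\al_0=\frac{N-1}p,\qquad \om=\frac{N-p}{p-1},\qquad \beta=\frac{N-p}p,\\
r=\frac pq,\qquad s=\frac1p-\frac1q\in\Big(0,\frac1N\Big],\qquad \ell=(1-r)\la=ps\la .
\end{gather*}
The function $g(w)=(N-1)w^{p-1}-(p-1)w^p$ attains its maximum $\la_1$ at $\al_0$ and decreases afterwards. We denote by $\al$ the root of $g(\al)=\la$ with $\al>\al_0$.

\subsection{The ball model}
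We realise $\bn$ as the unit ball with the metric $4(1-|x|^2)^{-2}dx^2$, and write $t$ for the distance to the origin. Set
\[
T=\tanh t,\qquad h=\frac{N-1}T,\qquad V(t)=\int_0^t\sinh^{N-1}\tau\,d\tau,\qquad \xi=\frac{V}{\sinh^{N-1}t}.
\]
Then $\xi'=1-h\xi$, and the substitution $\sinh\tau=\vartheta\sinh t$ gives
\[
\frac\xi T=\int_0^1\frac{\vartheta^{N-1}\,d\vartheta}{\sqrt{1-(1-\vartheta^2)T^2}} .
\]
Hence $\xi/T$ increases from $\frac1N$ to $\frac1{N-1}$, the function $\xi'$ decreases strictly from $\frac1N$ to $0$, and
\begin{equation}\label{xi}
\xi'\ge\frac{1-T^2}N,\qquad \frac1N-\xi'\gtrsim T^2 .
\end{equation}

\subsection{Framework}
Solutions of \eqref{PS} are of class $C^1$ by standard regularity theory. By \cite[Theorem 1.1]{DS}, under \eqref{par} each of them is radial about some point. It therefore coincides, up to an isometry, with the solution $u=u_a$ of
\begin{equation}\label{ivp}
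\begin{gathered}
\big(\sinh^{N-1}t\,|u'|^{p-2}u'\big)'+\sinh^{N-1}t\,\big(\la u_+^{p-1}+u_+^{q-1}\big)=0,\\
u(0)=a,\qquad u'(0)=0,
\end{gathered}
\end{equation}
for some $a>0$. The nonlinearity is positive at $a$, so the usual contraction argument shows that $u_a$ exists, is unique, and depends continuously on $(a,p,q,\la)$ in $C^1_{\rm loc}$. Let $R\in(0,\infty]$ be its first zero. We have $u'<0$ for $t>0$, so a finite zero is transversal. Since $a=\max u_a$, different values of $a$ give non-isometric functions.

On $(0,R)$ we use the variables
\[
w=-\frac{u'}u,\qquad y=w^{p-1},\qquad z=u^{q-p},
\]
which satisfy
\begin{equation}\label{sys}
y'=(p-1)w^p-hy+\la+z,\qquad z'=-(q-p)wz .
\end{equation}
Integrating \eqref{ivp} and using that $u$ decreases, we get
\begin{equation}\label{ylow}
y\ge z\xi,\qquad y=\frac{\la+a^{q-p}}N\,t+o(t)\quad\text{as }t\to0 .
\end{equation}

\subsection{Basic Inequalities}\

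\smallskip\noindent{\bf $\bullet$ Picone's inequality.} For two positive radial functions with logarithmic derivatives $-w$ and $-W$, it reduces to
\[
B(w,W):=w^p-W^p-pW^{p-1}(w-W)\ge0 .
\]
We use the accompanying comparison in the following form. If $y_i=w_i^{p-1}$ and $y_i'=(p-1)w_i^p-hy_i+c_i(t)$ for $i=1,2$, then
\begin{equation}\label{diff}
(y_1-y_2)'=(p\tilde w-h)(y_1-y_2)+c_1-c_2,
\end{equation}
where $\tilde w$ lies between $w_1$ and $w_2$.

\smallskip\noindent{\bf $\bullet$ The Sobolev inequality in $\rn$.} Let $S$ be its best constant, which is explicit and continuous in $p$ \cite{Ta}. The radial solution of $-\Delta_p\mathcal U=\mathcal U^{\ps-1}$ with $\mathcal U(0)=1$ is
\[
\mathcal U(\tau)=(1+c_{N,p}\tau^{p'})^{-\beta},\qquad\text{and}\qquad\int_{\rn}\mathcal U^{\ps}dx=S^{N/p}.
\]
For $p<q<\ps$ the equation $-\Delta_pu=u^{q-1}$ has no positive solution in $\rn$ \cite{SZ}. Put $\ep_a=a^{-(q-p)/p}$. By continuous dependence in the rescaled form of \eqref{ivp},
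\begin{equation}\label{blow}
a^{-1}u_a(\ep_a\,\cdot\,)\ \text{ converges in $C^1_{\rm loc}$ as $a\to\infty$}
\end{equation}
to the radial solution of $-\Delta_pu=u_+^{q-1}$ in $\rn$ with $u(0)=1$. The convergence is uniform in $\la$ and locally uniform in $q\in(p,\ps]$.

\smallskip\noindent{\bf $\bullet$ The Poincar\'e--Sobolev inequality.} Every solution of \eqref{PS} satisfies
\begin{equation}\label{mass}
\int_{\bn}u^q\dx\ge\mathcal E(\la,q):=S_{\la,q}^{\,q/(q-p)},
\end{equation}
with equality if and only if it is an extremal of \eqref{ineq}. By the strong maximum principle, every extremal is a multiple of a solution. If $q<\ps$, extremals exist by symmetrization and the compactness of the radial embedding. The constant $S_{\la,q}$ is continuous in $\la$. It is upper semicontinuous in $(p,q,\la)$, being an infimum over $C_c^\infty(\bn)$ of continuous functions. Concentrating test functions give $S_{\la,\ps}\le S$.

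\subsection{Preliminary Results}
We first construct the function $W=-\Gamma'/\Gamma$, where $\Gamma$ is the radial Green function of $-\Delta_p-\la$.

\begin{Lem}\label{green}
For $0\le\la<\la_1$ there is a function $W=W_\la$ on $(0,\infty)$ such that $Y=Y_\la=W^{p-1}$ solves
\begin{equation}\label{ric}
Y'=(p-1)W^p-hY+\la,
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] $\al\le W\le h/(p-1)$, and $W\to\al$ as $t\to\infty$.
\item[(b)] If $\delta>0$ and $0\le\la\le\la'\le\la_1-\delta$, then $0\le Y_\la-Y_{\la'}\lesssim_\delta\la'-\la$ on $[\delta,\infty)$.
\item[(c)] If $p\ge2$, then $TY\ge\al_0^{p-1}$. If moreover $\al_0\le\om$, then $TW\ge\al_0$.
\end{itemize}
\end{Lem}

\begin{proof}
The right-hand side of \eqref{ric} is negative at $W=\al$. It equals $\la\ge0$ at $W=h/(p-1)$, and $h$ is decreasing. So the region between these two curves is invariant for decreasing $t$. We obtain $W$ as a limit of the solutions with $W(k)=\al$, as $k\to\infty$. Since $Y'=\la-g(W)+o(1)$, a value $W\ge\al+\delta$ at a large time would make $Y$ unbounded. This proves (a).

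The function $Y_\la-Y_{\la'}$ is bounded at infinity, and in \eqref{diff} the coefficient $p\tilde w-h$ has a positive lower bound for large $t$. Therefore
\[
(Y_\la-Y_{\la'})(t)=(\la'-\la)\int_t^\infty\exp\Big(-\int_t^\tau(p\tilde w-h)\Big)d\tau,
\]
which gives (b). Part (c) is proved in the Appendix.
\end{proof}

As is customary (see \cite{KYY}), we divide the solutions of \eqref{ivp} into three types. We call $u$ \emph{crossing} if $R<\infty$. We call it \emph{slow} if there is $t_*\in[0,R)$ with
\[
\la+z(t_*)<\la_1\qquad\text{and}\qquad w(t_*)<\al_0 .
\]
If it is neither crossing nor slow, we call it \emph{fast}.

\begin{Lem}\label{tri}
Let $u=u_a$.
\begin{itemize}\item[(a)] If $u$ is slow, then $R=\infty$ and $u\gtrsim_u e^{-\al_0t}$. In particular $u\notin L^p(\bn)$.
\item[(b)] If $R=\infty$, then $w<W$ on $(0,\infty)$.
\item[(c)] If $u$ is fast, then $w\to\al$. Thus $u$ solves \eqref{PS} if and only if it is fast.
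\item[(d)] If $u$ is not slow, $0<t_*<R$ and $\la':=\la+z(t_*)<\la_1$, then $w(t_*)\ge W_{\la'}(t_*)$.
\item[(e)] Being crossing and being slow are open conditions on $(a,p,q,\la)$. If $a^{q-p}<\la_1-\la$, then $u$ is slow. If $q<\ps$, then $u$ is crossing for all large $a$, uniformly in $\la$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) If $w=\al_0$ at some $t>t_*$, then $y'\le\la+z-\la_1<0$ there. So $w<\al_0$ for all $t\ge t_*$.

(b) If $y\ge Y$ somewhere, then \eqref{diff} shows that $y-Y$ is positive afterwards and grows exponentially. Since $w^p=y^{p'}$, equation \eqref{sys} then makes $y$ blow up in finite time, so $R<\infty$.

(c) If $z$ had a positive limit, then $w$ would be bounded below by \eqref{ylow}, which is absurd. So $z\to0$, and $w\ge\al_0$ for large $t$ because $u$ is not slow. Suppose that $w\le\al-\delta$ at a large time. Then $y'\le\la+z-g(w)$ stays below a negative constant until $w<\al_0$, a contradiction. Together with (b), this gives $w\to\al$. As $p\al>N-1$, we have $u\in W^{1,p}(\bn)$.

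(d) Otherwise $D=Y_{\la'}-y$ is positive at $t_*$. Since $z$ decreases, \eqref{diff} gives $D'\ge(p\tilde w-h)D$ for $t\ge t_*$. Thus $D$ stays positive, $R=\infty$, and $u$ is fast. By (c), $D$ then grows exponentially, although it is bounded.

(e) Openness follows from continuous dependence. For small $a$ take $t_*=0$, and for large $a$ use \eqref{blow}.
\end{proof}

In particular, \emph{between a slow and a crossing value of $a$ there is always a fast one}. Parts (b) and (d), with Lemma \ref{green}(b), show that a fast solution satisfies
\begin{equation}\label{tail}
0<Y-y\lesssim z\qquad\text{for large }t .
\end{equation}

\section{Estimation of the Pohozaev function}\label{poho}

Let $\chi$ be one of the two weights
\[
\chi_1=\frac1\xi,\qquad \chi_2=\frac h{1-s}.
\]
Both behave like a positive multiple of $1/t$ near $0$. Both have a limit $\chi_\infty<q\al_0$ at infinity, because $r<1-s$. For a solution of \eqref{ivp} define
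\[
H=(p-1)w^p-r\chi y+\la+rz,\qquad H_W=(p-1)W^p-r\chi Y+\la .
\]
Let $\Sigma=Vu^p$ if $\chi=\chi_1$, and $\Sigma=(\sinh t)^{(N-1)/(1-s)}u^p$ if $\chi=\chi_2$. In both cases $\Sigma'=(\chi-pw)\Sigma$. A computation, given in the Appendix, shows that
\begin{equation}\label{H}
H'=(pw-\chi)H-pK(t,w)+\ell\chi,
\end{equation}
where
\[
K(t,w)=\nu w^{p-1}+\kappa w^p,\qquad \nu=\frac{\chi'+\chi(\chi-h)}q,\qquad \kappa=h-(1-s)\chi .
\]
For $\chi_1$ we have $\nu=0$ and $\kappa=(s-\xi')/\xi$. For $\chi_2$ we have $\kappa=0$. The pair $(H_W,W)$ also satisfies \eqref{H}. Consequently
\begin{align}
\big(\Sigma(H-\ell)\big)'&=p\Sigma\big[\ell w-K(t,w)\big],\label{fw}\\
\big(\Sigma(H-H_W)\big)'&=p\Sigma\big[K(t,W)-K(t,w)-(W-w)H_W\big].\label{bw}
\end{align}
From \eqref{ric} and $p(1-s)=p-1+r$ we also get
\begin{equation}\label{HW}
H_W-\partial_wK(t,W)=(p-1)W^{p-2}\big(W'+(\chi-h)W-\nu\big).
\end{equation}
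For $\chi=\chi_1$ the last bracket equals $(\xi W)'/\xi$.

By \eqref{ylow}, $H$ is bounded near $0$, while $H_W=O(t^{-p})$. For a fast solution, \eqref{tail} and Lemma \ref{tri}(c) give, as $t\to\infty$,
\begin{equation}\label{inf}
|H-H_W|\lesssim z,\qquad z=e^{-((q-p)\al+o(1))t},\qquad\Sigma=e^{(\chi_\infty-p\al+o(1))t}.
\end{equation}
In particular $\Sigma(H-H_W)\to0$.

\begin{Lem}\label{lower}
Suppose that there are a function $M$ and $t_1\in[0,\infty)$ such that $\partial_wK(t,w)\le M(t)$ for $0<w\le W(t)$, and
\begin{equation}\label{crit}
M\le\ell\ \text{ on }(0,t_1),\qquad M<H_W\ \text{ on }(t_1,\infty).
\end{equation}
Then every fast solution satisfies $H\ge M$ on $(0,t_1)$ and $H>M$ on $(t_1,\infty)$.
\end{Lem}

\begin{proof}
Recall that $w<W$. On $(0,t_1)$ we have $K(t,w)\le\ell w$. By \eqref{fw}, $\Sigma(H-\ell)$ is nondecreasing there, and it vanishes at $0$. On $(t_1,\infty)$, \eqref{bw} shows that $\Sigma(H-H_W)$ decreases, and it vanishes at infinity. So $H\ge\ell$ on the first interval and $H>H_W$ on the second.
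\end{proof}

To verify \eqref{crit} we need the sign of $(\zeta W)'$ for $\zeta=T$ and $\zeta=\xi$. By \eqref{ric}, $(\zeta W)'=W\Psi_\zeta$, where
\[
\Psi_\zeta=\zeta W+\zeta'-\frac{h\zeta}{p-1}+\frac{\la\,\zeta^p(\zeta W)^{1-p}}{p-1}.
\]
Differentiating once more gives
\[
\Psi_\zeta'=\Big(W-\frac\la Y\Big)\Psi_\zeta-f_\zeta,\qquad f_\zeta=\frac{(h\zeta)'}{p-1}-\zeta''-\frac{p'\la\zeta'}Y .
\]
Now $W-\la/Y\ge p(\al-\al_0)>0$, and $\Psi_\zeta$ is bounded at infinity. Hence
\begin{equation}\label{Psi}
\Psi_\zeta(t)=\int_t^\infty\exp\Big(-\int_t^\tau\Big(W-\frac\la Y\Big)\Big)f_\zeta(\tau)\,d\tau,
\end{equation}
with
\begin{equation}\label{f}
f_T=(1-T^2)\Big(2T-\frac{p'\la}Y\Big),\qquad f_\xi=-p'\Big(\xi''+\frac{\la\xi'}Y\Big).
\end{equation}
Since $\xi/T$ increases, $(TW)'>0$ implies $(\xi W)'>0$.

\section{Uniqueness of positive solutions}\label{uniq}

\subsection{A uniqueness criterion}
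The comparison of two solutions below follows the scheme used for $p=2$ by Kwong and Li \cite{KL} and by Shioji and Watanabe \cite{SW1}.

\begin{Lem}\label{two}
Under the hypotheses of Lemma \ref{lower} there is at most one fast solution.
\end{Lem}

\begin{proof}
Let $u_1,u_2$ be fast with $u_1(0)>u_2(0)$. By \eqref{ylow}, $w_1>w_2$ for small $t$. As long as this holds, \eqref{H} and Lemma \ref{lower} give
\begin{align*}
\big(\Sigma_2(H_1-H_2)\big)'&=p\Sigma_2\big[(w_1-w_2)H_1-K(t,w_1)+K(t,w_2)\big]\\
&\ge p\Sigma_2(w_1-w_2)(H_1-M)\ge0,
\end{align*}
and so $H_1\ge H_2$.

Suppose that $w_1=w_2$ at some first time. There we have both $r(z_1-z_2)=H_1-H_2\ge0$ and $z_1-z_2=(y_1-y_2)'\le0$. Thus $(y_1,z_1)=(y_2,z_2)$ at that time, contrary to uniqueness for \eqref{sys}.

Hence $w_1>w_2$ everywhere, and $\Sigma_2(H_1-H_2)$ is nonnegative and strictly increasing on $(t_1,\infty)$. But it tends to $0$ by \eqref{inf}.
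\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Existence for $q<\ps$ follows from Lemma \ref{tri}(e), and the description of the extremals follows from uniqueness. It remains to verify \eqref{crit}.

\smallskip\noindent{\bf Step 1: the weight $\chi_1$.}
Define $t_s\ge0$ by $\xi'(t_s)=s$, and take $M=p(s-\xi')^+Y/\xi$. Then $M=0\le\ell$ on $(0,t_s)$. For $t>t_s$, identity \eqref{HW} shows that $M<H_W$ if and only if $(\xi W)'>0$. By \eqref{Psi} and \eqref{f}, condition \eqref{crit} therefore holds with $t_1=t_s$ provided that
\begin{equation}\label{suff}
2TY>p'\la\qquad\text{on }(t_s,\infty).
\end{equation}
Note that $2\al_0^{p-1}/p'=2(p-1)\la_1/(N-1)$.

In case (b) with $N\ge3$ we have $p\ge2$ and $2(p-1)\ge N-1$, so \eqref{suff} follows from Lemma \ref{green}(c). In case (d) we use $Y>\al_0^{p-1}$, together with $T^2>1-Ns$ on $(t_s,\infty)$, which follows from \eqref{xi}.

In case (a) we have $\xi=\tanh(t/2)$, $1-2\xi'=\xi^2$ and $\xi''=-\xi\xi'$. Hence
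\[
f_\xi=\frac{p'\xi'}Y(\xi Y-\la),\qquad (\xi Y)'=\xi(\la-\xi Y)+(p-1)\xi W^p .
\]
Moreover $\xi Y\to\al^{p-1}>\la$ at infinity. The second identity then shows that $\{\xi Y>\la\}$ is an interval $(t',\infty)$. On it $(\xi W)'>0$, by \eqref{Psi}. On $(0,t')$ we use $s\le\frac12$ to get $s-\xi'\le s(1-2\xi')=s\xi^2$, so that
\[
M\le ps\,\xi Y\le ps\la=\ell .
\]
Thus \eqref{crit} holds with $t_1=\max\{t',t_s\}$.

\smallskip\noindent{\bf Step 2: the weight $\chi_2$.}
Assume (c). Since $p\ge2$, we can take $M=m^+$, where $m=(p-1)\nu W^{p-2}$. By \eqref{H},
\[
(H_W-m)'=(pW-\chi)(H_W-m)-Q,
\]
where
\[
Q:=m'+\chi(m-\ell)-p'(p-2)Wm .
\]
We show in the Appendix that $\la\le\la_\flat$ implies
\begin{equation}\label{Q}
Q>0\ \text{ wherever }m\ge\ell,\qquad\lim_{t\to\infty}m>\ell,\qquad\lim_{t\to\infty}(H_W-m)>0 .
\end{equation}
In particular $m'>0$ wherever $m=\ell$, so $\{m>\ell\}$ is an interval $(t_1,\infty)$. On this interval $H_W-m$ has a negative derivative at each of its zeros, and it is positive at infinity. So it is positive on the whole interval, and \eqref{crit} holds. \qed

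\section{$p>2$: Non-uniqueness results}\label{nonuniq}

Fix $N\ge4$ and $\bar\la$ as in Theorem \ref{main2}. In this section
\[
2\le p<p_0,\qquad 0\le\la\le\bar\la,\qquad\eta=\tfrac1{10},
\]
and $q=\ps$ unless we say otherwise. The number $p_0$ will be decreased finitely many times. From the outset we require that $\la_1-\bar\la$ be bounded below by a positive constant, that $1\le\al_0\le\om$, and that $\eta<\beta<\om-\eta$. Constants without a subscript depend only on $N$ and $\bar\la$.

\subsection{The Green function near its pole}

\begin{Lem}\label{pole}
For $2<p<p_0$ there is $t_2=t_2(p)>0$ such that $(TW)'>0$ on $(0,t_2]$ for all $\la\in[0,\bar\la]$.
\end{Lem}

\begin{proof}
The function $X=TW$ satisfies $\al_0\le X\le N-1$ and
\[
X'=W\Psi_T=W\big(X-\om+O(T^2)\big).
\]
Integrating from infinity and using $W\ge1/T$, we get
\[
|X(t)-\om|\lesssim\int_t^\infty\frac{\sinh t}{\sinh\tau}\tanh\tau\,d\tau\lesssim t\qquad\text{for }t\le1 .
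\]
Therefore $W-\la/Y=\om/t+O(1)$ on $(0,1]$, and
\[
\mu(t):=\exp\int_t^1\Big(W-\frac\la Y\Big)=\mu_0t^{-\om}\big(1+O(t)\big),\qquad\mu_0\approx1 .
\]
Formula \eqref{Psi} now gives
\[
\frac{\mu(t)\Psi_T(t)}{\mu_0}=\int_t^1\tau^{1-\om}\big(2-p'\la\om^{1-p}\tau^{p-2}+O(\tau)\big)d\tau+O(1).
\]
If $N\ge5$, then $\om>2$, and the right-hand side tends to $+\infty$ as $t\to0$, because $p>2$. If $N=4$, then $\om<2$, and it tends to
\[
\frac{2}{2-\om}-\frac{p'\la\om^{1-p}}{p-\om}+O(1)=\frac{p-1}{p-2}\Big[\frac23-\frac{p'\la\om^{1-p}}{p+2}\Big]+O(1).
\]
As $p\downarrow2$ the square bracket tends to $\frac23-\frac\la4\ge\frac23-\frac9{16}>0$. So the limit is at least $1$ when $p_0$ is close to $2$. In both cases the convergence is uniform in $\la$.
\end{proof}

\subsection{Asymptotic Estimates}
Put
\[
v=u\sinh^\beta t,\qquad U=Tw,\qquad Z=(\la+z)T^p,\qquad D=(p-1)U^{p-1}(\om-U).
\]
Then $z\sinh^pt=v^{q-p}$, and \eqref{sys} gives
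\begin{equation}\label{U}
\frac{v'}v=\frac{\beta-U}T,\qquad (p-1)U^{p-2}TU'=Z-D-(p-1)T^2U^{p-1}.
\end{equation}
By \eqref{ylow} and Lemma \ref{green}(a),
\begin{equation}\label{bdd}
U\lesssim1\quad\text{and}\quad v\lesssim1\qquad\text{wherever }t\le1\text{ and }w<W .
\end{equation}
Let $P=\Sigma(H-\ell)$ for the weight $\chi_2=N/T$. For this weight $\nu=\beta$, so by \eqref{fw}
\begin{equation}\label{P}
P=v^p\cosh^pt\,(rZ-D),\qquad P'=p\,v^p\sinh^pt\;w\,(\ell-\beta w^{p-2}).
\end{equation}
At $p=2$, the inequality $\ell>\beta$ is exactly $\la>N(N-2)/4$.

\begin{Lem}\label{Plow}
On $(0,1]\cap(0,R)$ we have $P\gtrsim-t^2$. If $\la=\bar\la$, we also have $P\ge-\delta_p$ there, where $\delta_p$ is independent of $a$ and tends to $0$ as $p\downarrow2$.
\end{Lem}

\begin{proof}
We have $P(0)=0$. Where $P<0$ we have $0<rZ<D$. Hence $U<\om$ and $v\lesssim1$ there, and so $P'\gtrsim-t$. This proves the first claim. If $\la=\bar\la$, then at such points we even have $P'\ge0$ as soon as $(\om/T)^{p-2}\le\ell/\beta$. This holds for $t\ge t_p$, where $t_p\to0$ as $p\downarrow2$. Thus $P\gtrsim-t_p^2$.
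\end{proof}

\begin{Lem}\label{strip}
There is $t_0\in(0,1)$, depending only on $N$ and $\bar\la$, such that the following hold on $(0,t_0]\cap(0,R)$.
\begin{itemize}
\item[(a)] The critical points of $v$ are nondegenerate. At a local maximum, $v\gtrsim1$. At a local minimum, $v^p\lesssim-P\lesssim t^2$.
\item[(b)] If $v$ decreases on $[t',t'']$, then $v(t'')\lesssim(t'/t'')^{\om/p-\eta}v(t')$. If it increases on $[t',t'']$, then $v(t')\lesssim(t'/t'')^{\beta-\eta}v(t'')$.
\item[(c)] If $\ep\le t_0/2$ is a local maximum point and $w<W$ on $[\ep/2,2\ep]$, then $v\approx1$ on this interval, and $\ep$ is its only critical point there.
\end{itemize}
\end{Lem}

\begin{proof}
Consider a time at which $\eta\le U\le\om-\eta$, so that $D\approx1$. Recall that $r\le1-\frac2N$.

If $rZ\ge(1-\frac1N)D$, then $Z-D\ge D/(N-2)$. For small $t_0$ it follows that $v\gtrsim1$ and, by \eqref{U}, that $tU'\gtrsim1$.

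If $rZ<(1-\frac1N)D$, then $v^p\lesssim-P\lesssim t^2$, by \eqref{P} and Lemma \ref{Plow}. For small $t_0$ it follows that $Z\le D/2$, and so $-tU'\gtrsim1$.

The critical points of $v$ are the times at which $U=\beta$, so (a) follows. The constants in (a) do not change when $t_0$ is decreased.

Let $v$ be monotone on $[t',t'']$. On each component of
\[
\{t\in[t',t'']:\eta\le U\le\om-\eta\}
\]
the function $U$ is monotone, and the measure of the component with respect to $dt/t$ is $\lesssim1$. On a component containing neither $t'$ nor $t''$, the function $U$ would cross the value $\beta$, which is impossible. So there are at most two components. Outside them, $U>\om-\eta$ if $v$ decreases, and $U<\eta$ if $v$ increases. Integrating \eqref{U} and using $\om-\beta=\om/p$, we get (b).

In (c) we have $|v'/v|\lesssim1/t$ by \eqref{bdd}, so $v\approx1$. By (a), this excludes local minima if $t_0$ is small.
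\end{proof}

We fix $t_0$, and we may assume that $2t_2\le t_0$ and that Lemma \ref{pole} holds on $(0,2t_2]$. By \eqref{blow}, $v(\ep_a\tau)\to\tau^\beta\mathcal U(\tau)$ as $a\to\infty$. The limit has exactly one critical point, a maximum. Hence the first critical point of $v$ is a local maximum at a time $\approx\ep_a$, and any other critical point lies at a time $\gg\ep_a$.

\begin{Lem}\label{loss}
Let $2<p<p_0$. Then $R>2t_2$, and $w<W$ on $(0,2t_2]$. Let $\ep\le t_2$ be a local maximum point of $v$.
\begin{itemize}
\item[(a)] We have $v^p\gtrsim\ep^2$ on $[\ep,t_2]$.
\item[(b)] There is $\ep_0=\ep_0(p)>0$ such that, if $\ep\le\ep_0$ and $v$ decreases on $[\ep,t_2]$, then $u$ is slow.
\end{itemize}
\end{Lem}

\begin{proof}
Let $J=\Sigma(H-H_W)$ for the weight $\chi_1$. Then $\Sigma\approx t^pv^p$ for $t\le1$, and $J(0^+)=0$ because $N>p$. Since $s=1/N$, we have $K=\kappa w^p$ with $\kappa\gtrsim t$, by \eqref{xi}. Lemma \ref{pole} and \eqref{HW} give $H_W>p\kappa W^{p-1}$ on $(0,2t_2]$. So, as long as $w<W$, identity \eqref{bw} and Picone's inequality give
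\begin{equation}\label{J}
J'\le-p\kappa\Sigma\,B(w,W)<0 .
\end{equation}
We have $w<W$ near $0$. At a first time with $w=W$ we would have $J=r\Sigma z>0$, which contradicts \eqref{J}. This proves the first assertion.

On $[\ep/2,\ep]$ we have $v\approx1$ and $Tw\le\beta<\al_0\le TW$, by Lemmas \ref{strip}(c) and \ref{green}(c). Hence $B(w,W)\gtrsim t^{-p}$ there, and \eqref{J} gives
\[
-J\gtrsim\ep^2\qquad\text{on }[\ep,t_2].
\]
By \eqref{bdd} we have $|J|\lesssim v^p$, and (a) follows.

In (b), Lemma \ref{strip}(b) gives $u(t_2)\lesssim_p\ep^{\om/p-\eta}$, so $z(t_2)$ is small. Suppose that $u$ is not slow. Lemmas \ref{tri}(d) and \ref{green}(b) then give $0<Y-y\lesssim_pz$ at $t_2$. Therefore
\[
\ep^2\lesssim|J(t_2)|\lesssim_pu(t_2)^q\lesssim_p\ep^{\,q(\om/p-\eta)}.
\]
At $p=2$ the last exponent equals $N-\frac{2N}{N-2}\eta>3$. So for $p_0$ close to $2$ this is impossible when $\ep$ is small.
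\end{proof}

\begin{Lem}\label{types}
Let $\la=\bar\la$. If $p_0$ is close enough to $2$, the following hold.
\begin{itemize}
\item[(a)] If $v$ has a local minimum at $t_0$, then $u$ is slow.
\item[(b)] If $N\ge7$, there is $t_3\in(0,t_0/2)$ such that $u$ is crossing whenever $v$ has a local maximum at $t_3$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) By Lemmas \ref{Plow} and \ref{strip}(a), $v(t_0)^p\lesssim\delta_p$. So $\la'=\la+z(t_0)<\la_1$ for $p$ close to $2$. At $t_0$ we have $Tw=\beta<\al_0\le TW_{\la'}$, and Lemma \ref{tri}(d) applies.

(b) Suppose that $R=\infty$, so that $w<W\lesssim1/t_3$ on $[t_3,\infty)$. Once $t_3$ is fixed, we can take $p_0$ so close to $2$ that $\ell-\beta w^{p-2}\gtrsim1$ on this interval, with a constant independent of $t_3$. Then $P$ increases there.

On $[t_3,2t_3]$ we have $v\approx1$ and $U\ge\beta$, so $P'\gtrsim t^{p-1}$. Decreasing $p_0$ again to make $\delta_p$ small, we get $P\gtrsim t_3^p$ on $[2t_3,t_0]$. By Lemma \ref{strip}, parts (a) and (c), the function $v$ has no local minimum in $[t_3,t_0]$. By part (b),
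\[
t_3^p\lesssim P(t_0)\lesssim v(t_0)^p\lesssim t_3^{\,\om-p\eta}.
\]
Since $\om-p\eta>p+1$, this is false if $t_3$ was chosen small enough, depending only on $N$ and $\bar\la$.
\end{proof}

We shall count critical points of $v$. Locally uniformly in the parameters, $U$ is small near $t=0$ and large near a finite zero of $u$. The critical points in between are nondegenerate. So for $t_*\le t_0$, \emph{the number of local minima of $v$ in $(0,t_*)\cap(0,R)$ is locally constant in $(a,p)$, except where $t_*$ itself is a local minimum point}. The same is true of local maxima.

\medskip
\noindent{\bf Proof of Theorem \ref{main2}(a).}
Let $\la=\bar\la$, and first take $p=2$. The function $\phi=(\frac2{1-|x|^2})^{(N-2)/2}u$ transforms the critical equation into
\[
-\Delta\phi-\Big(\bar\la-\frac{N(N-2)}4\Big)\frac{4\phi}{(1-|x|^2)^2}=\phi^{\frac{N+2}{N-2}}.
\]
The operator on the left is coercive on $H^1_0(\{|x|<\frac12\})$, its potential is negative, and $N\ge4$. By the theorem of Br\'ezis and Nirenberg \cite{BN}, applied in the class of radial functions, the corresponding Sobolev quotient has a positive minimizer, at a level strictly below $S$. Hence
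\begin{equation}\label{strict}
S_{\bar\la,\ps}<S,
\end{equation}
and some value $a_1$ is crossing. For this solution $P>0$ by \eqref{P}, so $v$ has no local minimum in $(0,t_0]$. Inequality \eqref{strict} and these two properties of $a_1$ persist for $p<p_0$.

Now fix $p\in(2,p_0)$. We claim that some $a_2>a_1$ is slow. Suppose first that $v$ has a local minimum in $(0,t_0]$ for some $a>a_1$. By the counting principle above, $v$ has a local minimum exactly at $t_0$ for some $a_2>a_1$, and Lemma \ref{types}(a) applies. Otherwise, for all large $a$, the function $v$ decreases from its first maximum up to $t_2$, and Lemma \ref{loss}(b) applies. This proves the claim.

Choose a slow value $a_0<a_1$. Each of the intervals $(a_0,a_1)$ and $(a_1,a_2)$ contains a fast value. For $q<\ps$ close to $\ps$, the types of $a_0,a_1,a_2$ do not change, and all large $a$ are crossing. So there is a third fast value in $(a_2,\infty)$. \qed

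\medskip
\noindent{\bf Proof of Theorem \ref{main2}(b).}
Let $\ep<t_2$ be a local maximum point of $v$. Let $\sigma$ be the next local minimum point and $\ep'$ the next local maximum point. If either does not exist in $(\ep,t_2)$, replace it by $t_2$. Lemmas \ref{loss}(a) and \ref{strip}(b), with \eqref{bdd}, give
\[
\ep^2\lesssim v(\sigma)^p\lesssim\min\Big\{\Big(\frac\ep\sigma\Big)^{\om-p\eta},\ \Big(\frac\sigma{\ep'}\Big)^{N-p-p\eta}\Big\}.
\]
Therefore
\[
\ep'\lesssim\ep^{1-\gamma},\qquad\gamma=\frac2{\om-p\eta}+\frac2{N-p-p\eta}.
\]
At $p=2$ we have $\gamma=4/(N-2-2\eta)\le5/6$, so we may assume that $\gamma<1$.

The first maximum point tends to $0$ as $a\to\infty$. By induction, for every $k$ the $k$-th maximum point exists for large $a$ and tends to $0$. So the number of local maxima in $(0,t_3)$ and the number of local minima in $(0,t_0)$ both tend to infinity.

By the counting principle, there are arbitrarily large $a$ for which $t_3$ is a local maximum point, and arbitrarily large $a$ for which $t_0$ is a local minimum point. By Lemma \ref{types}, the former are crossing and the latter are slow. Hence there are infinitely many fast values. Any finite number of these alternations persists for $q$ close to $\ps$, which gives the second assertion. \qed

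\subsection{Non-uniqueness of extremals}
Fix $p\in(2,p_0)$. For $a\ge1$ and $q\le\ps$ we have $a^q\ep_a^N\ge1$. So \eqref{blow} gives, uniformly in $\la$,
\begin{equation}\label{bubble}
\lim_{L\to\infty}\ \liminf_{a\to\infty,\ q\to\ps}\ \int_{\{t<L\ep_a\}}u_a^q\dx\ge S^{N/p}.
\end{equation}

\begin{Lem}\label{compact}
There is $A>0$ such that, for $q=\ps$ and $\la\in[0,\bar\la]$, every fast solution with $\int_{\bn}u_a^{q}\dx\le S^{N/p}$ has $a<A$.
\end{Lem}

\begin{proof}
Take a sequence of such solutions with $a\to\infty$. By \eqref{bubble}, the integral of $u^q$ over $\{t>L\ep_a\}$ is eventually as small as we like, if $L$ is large. In particular $u(t_2)\to0$.

A local maximum point $\ep\le t_2$ contributes an amount
\[
\approx\int_{\ep/2}^{\ep}v^q\,\frac{dt}t\approx1
\]
to the integral of $u^q$. So eventually $v$ has only one local maximum in $(0,t_2]$. Lemmas \ref{tri}(d) and \ref{green}(c) give $U(t_2)\ge\al_0>\beta$, that is, $v'(t_2)<0$. Hence $v$ decreases from its first maximum up to $t_2$. By Lemma \ref{loss}(b), $u$ is slow, a contradiction.
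\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}(c).}
For $q<\ps$, let $F_q$ be the set of $(\la,a)\in[0,\bar\la]\times(0,\infty)$ such that $u_a$ is fast and is an extremal of \eqref{ineq}. It projects onto $[0,\bar\la]$. It is compact, by Lemma \ref{tri}(e), Fatou's lemma, \eqref{mass} and the continuity of $\mathcal E(\cdot,q)$. After enlarging $A$, the following three statements hold for all $q$ close to $\ps$.

\smallskip
(i) \emph{If $(\bar\la,a)\in F_q$, then $a<A$.} Indeed, \eqref{strict} gives $\limsup_{q\to\ps}\mathcal E(\bar\la,q)<S^{N/p}$, and \eqref{bubble} applies. This fixes $A$.

(ii) \emph{No point $(\la,A)$ belongs to $F_q$.} Otherwise let $q\to\ps$ along a sequence. Being fast is a closed condition. By Fatou's lemma, we obtain a fast solution of the critical equation which contradicts Lemma \ref{compact}.

(iii) \emph{If $(0,a)\in F_q$, then $a>A$.} For $\la=0$ and $q=\ps$ we have $f_T>0$, so $(TW)'>0$ and \eqref{J} holds on all of $(0,\infty)$. Thus $w<W$ everywhere, and $J$ does not tend to $0$ at infinity. So every solution is slow. By Lemma \ref{tri}(e) and compactness, all $a\le A$ remain slow for $q$ close to $\ps$.

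\smallskip
The projections of $F_q\cap\{a\le A\}$ and $F_q\cap\{a\ge A\}$ are closed and nonempty, and they cover $[0,\bar\la]$. So they have a common point $\la$. By (i) and (iii) it lies in $(0,\bar\la)$, and by (ii) it carries two extremals $u_a$ and $u_{a'}$ with $a<A<a'$. Both solve \eqref{PS}, so a constant factor relating them would have to be $1$. They are not isometric, since their maxima differ. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{green}(c).}
Suppose that $Y_*=W_*^{p-1}$ tends to $\al_0^{p-1}$ at infinity and satisfies
\[
\mathcal R:=Y_*'-(p-1)W_*^p+hY_*-\la\ge0 .
\]
If $Y<Y_*$ at some point, then by \eqref{diff} this persists for all later times, contradicting $\al>\al_0$. So $Y\ge Y_*$.

Write $C=\coth t$, so that $C'=1-C^2$. Since $2\le p<N$, we have $N\geq3$ and $(C^{p'}-1)/p'\le(C^2-1)/2$. For $Y_*=\al_0^{p-1}C$, using $\la<\al_0^p$, we get
\begin{align*}
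\frac{\mathcal R}{\al_0^{p-1}}&\ge1+(N-2)C^2-(N-1)\Big(\frac{C^{p'}}{p'}+\frac1p\Big)\\
&\ge\frac{N-3}2(C^2-1)\ge0 .
\end{align*}
If $\al_0\le\om$, then for $W_*=\al_0C$ we get
\[
\mathcal R=(p-1)\al_0^{p-1}\big[C^{p-2}+(\om-\al_0)C^p\big]-\la\ge g(\al_0)-\la>0 .
\]
This proves both inequalities. \qed

\medskip
\noindent{\bf Proof of \eqref{H}.}
Since $(p-1)(w^p)'=pwy'$, the system \eqref{sys} gives
\[
H'=(pw-r\chi)\big((p-1)w^p-hy+\la+z\big)-r\chi'y-r(q-p)wz .
\]
As $rq=p$, the terms containing $z$ add up to $(pw-\chi)rz$. Subtracting $(pw-\chi)H$ leaves
\[
\big[(p-1+r)\chi-ph\big]w^p-r\big[\chi'+\chi(\chi-h)\big]y+(1-r)\la\chi,
\]
which is $-pK+\ell\chi$. The same computation with $z=0$ applies to $H_W$. \qed

\medskip
\noindent{\bf Proof of \eqref{Q}.}
Put $x=(N-1)/(p-1+r)$ and $b=psx$. Then $0<b\le1$, because $s\le1/N$, and
\[
\chi=pxC,\qquad\chi-h=bC,\qquad\nu=rx\big(1-(1-b)C^2\big).
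\]
With $\nu_\infty=rxb=ps\,rx^2$ we have $\nu\le\nu_\infty$ and $\nu'=2C(\nu_\infty-\nu)$. By \eqref{HW},
\[
\lim_{t\to\infty}(H_W-m)=(p-1)\al^{p-2}\,b\,(\al-rx),
\]
which is positive because $rx=\chi_\infty/q<\al_0$.

Set
\[
\bar m=(p-1)\nu_\infty W^{p-2}\ge m,\qquad \delta=(N-1)\frac{p(p-2)}{(p-1)^2}.
\]
The quantity $rx^2$ increases with $r\in(0,1]$, and $r\ge(N-p)/N$. So $rx^2\ge N(N-p)/p^2$. Since $W\ge\al>\al_0$, the hypothesis $\la\le\la_\flat$ gives
\begin{equation}\label{mbar}
\bar m\ge\ell\,(p-1)\big(1+(N-2)(p-2)\big)\ge\ell\max\Big\{1+\frac\delta2,\ (p-1)^2\Big\}.
\end{equation}
The first inequality is strict, also in the limit $t\to\infty$, unless $p=2$, $q=\ps$ and $\la=N(N-2)/4$. In that exceptional case \eqref{Q} is not needed, because Theorem \ref{main1} is contained in \cite{MS}; we exclude it. In all other cases \eqref{mbar} gives $\lim m=\lim\bar m>\ell$.

By \eqref{ric}, $W'/W\ge W-h/(p-1)$. Using $W\le h/(p-1)$, we obtain
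\[
(p-2)\Big(\frac{W'}W-p'W\Big)\ge-\frac{p-2}{p-1}(W+h)\ge-\delta C .
\]
Also $m'=2C(\bar m-m)+(p-2)mW'/W$. So, wherever $m\ge\ell$,
\[
\frac QC\ge2(\bar m-m)+px(m-\ell)-\delta m .
\]
The right-hand side is affine in $m\in[\ell,\bar m]$. At $m=\ell$ it equals $2\bar m-(2+\delta)\ell$. At $m=\bar m$ it is at least $px\big(\bar m/(p-1)^2-\ell\big)$, because $N-1\le px$. Both values are positive by \eqref{mbar}. \qed

\end{document}
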